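# Instance-optimal recovery of the stationary distribution of a corrupted Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary changes the transition matrix of a finite Markov chain by $\varepsilon$, measured on average under the unknown stationary distribution $\pi$. Gaitonde and Mossel showed that PageRank recovers $\pi$ to within $\widetilde O(\sqrt{\varepsilon/\gamma})$, assuming a spectral gap $\gamma$ and a warm start. We determine the optimal error for every chain, up to an absolute constant, and attain it in polynomial time with neither assumption. Given only the corrupted matrix and $\varepsilon$, our algorithm outputs disjointly supported candidates, one of which is optimally close to $\pi$. A list is unavoidable, and one sample from $\pi$ suffices to choose from it. For chains with gap $\gamma$, the optimal error is $\Theta(\frac\varepsilon\gamma\log\frac{e\gamma}\varepsilon)$ in general and $\Theta(\frac\varepsilon\gamma)$ for reversible chains.

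## 1. Introduction

Let $\mathcal X$ be a set of $n$ states. A *chain* is a pair $(P,\pi)$, where $P$ is a stochastic matrix and $\pi$ is a distribution with $\pi P=\pi$. We assume neither reversibility nor irreducibility. Following [GM], a stochastic matrix $\widetilde P$ is an *$\varepsilon$-corruption* of $(P,\pi)$ if
$$\sum_{x,y}\pi(x)\,|P(x,y)-\widetilde P(x,y)|\le\varepsilon .$$
For example, the adversary may rewrite arbitrarily all rows in a set of $\pi$-mass $\varepsilon/2$. The task is to estimate $\pi$ from $\widetilde P$. As in [GM], the spectral gap $\gamma(P)$ is one minus the norm of $P$ on mean-zero functions in $L^2(\pi)$.

### 1.1 Previous results

Classical perturbation theory [Sch, Mit] bounds the distance between $\pi$ and the stationary distribution of $\widetilde P$ when every row changes little. Como and Fagnani [CF] allow large changes on a small set of rows, provided the perturbed chain leaves that set quickly enough. Such bounds do not apply here, since one absorbing state can capture all the stationary mass. Farach-Colton et al. [FC+] study spam-resistant ranking in a different model, with trusted nodes and fast mixing.

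To our knowledge, the best result for the present problem is due to Gaitonde and Mossel [GM]. Suppose $\gamma(P)\ge\gamma$, and one knows a restart distribution $\mu$ with $\|\mu/\pi\|_{L^p(\pi)}\le\beta$. With $1/p+1/q=1$, they show that PageRank has total variation error
$$\widetilde O\Big(\sqrt{\beta\varepsilon^{1/q}/\gamma}\Big).$$
Their central question is under what conditions recovery is possible. Their first three open problems ask:

1. Is error nearly linear in $\varepsilon/\gamma$ possible?
2. Can the smooth restart be weakened or removed?
3. Which other structural assumptions allow recovery?

### 1.2 Results

Measures are row vectors, $\|\cdot\|$ is the $\ell_1$ norm, and $|\rho|$ is the total mass of $\rho\ge0$. Define
$$D(\rho)=\big\|\rho-|\rho|\pi\big\|,\qquad 
\omega_P(\varepsilon)=\max\big\{D(\rho):\ 0\le\rho\le\pi,\ \|\rho P-\rho\|\le\varepsilon\big\}.$$
Thus $\omega_P$ measures how far a nearly stationary part of $\pi$ can be from a multiple of $\pi$. We show that it is the optimal recovery error.

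**Theorem 1 (recovery for every chain).** There are an absolute constant $C_0$ and a deterministic polynomial-time algorithm with the following property. Given only $\widetilde P$ and $\varepsilon\in(0,\frac12]$, it outputs a positive distribution $\nu$ and a partition of $\mathcal X$ into cells. For every chain $(P,\pi)$ of which $\widetilde P$ is an $\varepsilon$-corruption, some cell $C$ satisfies
$$d_{\rm TV}\big(\nu(\cdot\mid C),\pi\big)\le C_0\,\omega_P(\varepsilon).$$

The distribution $\nu$ is ordinary PageRank with a uniform restart. The work lies in finding the set on which to condition it.

**Theorem 2 (matching lower bound at every chain).** Let $(P,\pi)$ be any chain, $\varepsilon>0$, and $\omega=\omega_P(\varepsilon)$. There is a chain $(P',\pi')$, of which $P$ is an $\varepsilon$-corruption, such that
$$\tfrac12\pi\le\pi'\le2\pi,\qquad \omega_{P'}(\varepsilon)\le3\omega,\qquad\gamma(P')\ge\tfrac12\gamma(P),\qquad d_{\rm TV}(\pi,\pi')\ge\tfrac14\omega .$$
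On input $\widetilde P=P$, every estimator has expected error at least $\omega/16$ for one of the two chains. This holds even if it knows both chains and receives one sample from the true stationary distribution. Also, no family of disjointly supported distributions approximates both $\pi$ and $\pi'$ with error less than $\omega/8$.

The list in Theorem 1 is necessary. Split $\mathcal X$ into blocks, and let each row of $\widetilde P$ be uniform on its own block. For each block, the chain that always jumps to a uniform point of that block has gap $1$, and $\widetilde P$ is a $0$-corruption of it. A similar obstruction appears in [FC+]. Very little information is needed to resolve this ambiguity.

**Corollary 3 (choosing the cell).** Let $\xi=C_0\omega_P(\varepsilon)$.

* (a) Given one sample from $\pi$, the cell containing it gives error at most $\xi$ with probability at least $1-\xi$.
* (b) Suppose we know a distribution $\mu$ such that $\mu(A)<\frac12$ whenever $\pi(A)\le\xi$. Then the cell of largest $\mu$-mass gives error at most $\xi$.

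*Proof.* The cell from Theorem 1 has $\pi(C^c)\le\xi$. ∎

The hypothesis of (b) holds in each of these cases:

* $d_{\rm TV}(\mu,\pi)<\frac12-\xi$.
* $\mu$ is uniform, $\pi(x)\ge\alpha/n$ for all $x$, and $\xi<\alpha/2$.
* $\|\mu/\pi\|_{L^p(\pi)}\le\beta$ and $\beta\xi^{1/q}<\frac12$, by Hölder's inequality.

The resulting error does not depend on $\alpha$, $\beta$ or $p$. By the next theorem, the last case covers, up to a logarithmic factor, the whole range in which the bound of [GM] is nontrivial.

**Theorem 4 (the sharp spectral rate).** If $\gamma(P)\ge\gamma\ge\varepsilon$, then
$$\omega_P(\varepsilon)\le\frac\varepsilon\gamma\ln\frac{e\gamma}\varepsilon .$$
Conversely, for $0<\varepsilon\le\gamma\le\frac18$, some chain with uniform $\pi$ and gap at least $2\gamma$ has $\omega_P(\varepsilon)\ge\frac{\varepsilon}{16\gamma}\ln\frac{e\gamma}{\varepsilon}$. In addition, every chain satisfies $\omega_P(\varepsilon)\le2\varepsilon\,t_{\rm mix}$, where $t_{\rm mix}$ is its $\frac14$-mixing time.

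Together with Theorems 1 and 2, this shows that the minimax error for gap $\gamma$ is $\Theta(\frac\varepsilon\gamma\ln\frac{e\gamma}\varepsilon)$. The logarithm is needed even with a warm start. It disappears if the chain is known to be reversible.

**Theorem 5 (reversible chains).** Suppose $(P,\pi)$ is reversible with gap at least $\gamma$. Given any $\varepsilon$-corruption $\widetilde P$, the numbers $\varepsilon,\gamma$, and a distribution $\mu_0$ with $d_{\rm TV}(\mu_0,\pi)\le\frac14$, a polynomial-time algorithm estimates $\pi$ with error $O(\varepsilon/\gamma)$.

When $\varepsilon/\gamma$ is small, one of the candidates from Theorem 1 serves as $\mu_0$. The matching lower bound $\Omega(\varepsilon/\gamma)$ is observed in [GM].

Finally, Proposition 9 shows that PageRank alone can have error $\Omega(\sqrt{\varepsilon/\gamma})$ for every restart probability. A better analysis of the algorithm in [GM] therefore cannot give these rates.

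### 1.3 Method

The proof of Theorem 1 has three steps.

1. Any positive stationary distribution of a corrupted chain is nearly proportional to $\pi$ on a set $S$ carrying almost all of $\pi$. This rests on the classical fact that a minimum of superinvariant measures is superinvariant.
2. At the right time scale, $S$ is a well-connected cluster in a computable undirected graph. We give a partitioning procedure that preserves every such cluster.
3. The time scale is unknown, so we try all scales in increasing order. An energy estimate shows that the losses at smaller scales form a geometric series.

Step 2 combines recursive spectral partitioning [KVV] with minimum-cut improvement, in the spirit of [AL, OZ, SW]. Related clustering guarantees involve a logarithm of the volume or a mixing time [ZLM, OZ], or global $k$-way expansion assumptions [OT, SZZ]. We need a guarantee for one cluster inside an arbitrary graph, with no loss in $n$.

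## 2. The corrupted stationary distribution is correct on a set

Write $\mu_A$ for the unnormalized restriction of $\mu$ to $A$, and $\wedge$ for the coordinatewise minimum. Stochastic matrices contract $\|\cdot\|$. A vector $v$ with zero sum has $\|v\|=2|v_+|$. We use three further facts.

* **(F1)** If $0\le\rho\le\pi$, then $D(\rho)\le\omega_P(\varepsilon)\max\{1,\|\rho P-\rho\|/\varepsilon\}$. To see this, scale $\rho$ down until it is feasible. In particular, $\omega_P(2\varepsilon)\le2\omega_P(\varepsilon)$.
* **(F2)** If $0\le\rho\le\pi$ and $K$ is an $\varepsilon$-corruption, then $\|\rho P-\rho K\|\le\varepsilon$.
* **(F3)** For a nonzero measure $\mu\ge0$, we have $d_{\rm TV}(\mu/|\mu|,\pi)\le\|\mu-\pi\|$.

**Lemma 6.** Let $K$ be a $\theta$-corruption of $(P,\pi)$, and let $\nu>0$ satisfy $\nu K=\nu$. There is a positive multiple $\sigma$ of $\nu$ such that
$$\rho=\sigma\wedge2\pi,\qquad S=\{x:\sigma(x)\le2\pi(x)\}$$
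satisfy
$$|\rho|=1,\qquad\|\rho K-\rho\|\le2\theta,\qquad\|\sigma_S-\pi\|=\|\rho-\pi\|\le4\omega_P(\theta).$$

*Proof.* As $a$ increases from $0$, the mass of $a\nu\wedge2\pi$ increases continuously from $0$ to $2$. Choose $\sigma=a\nu$ so that this mass is $1$. Then
$$\rho K\le\sigma K\wedge2\pi K=\sigma\wedge 2\pi K\le\rho+2(\pi K-\pi)_+ .$$
Both $\rho K-\rho$ and $\pi K-\pi$ have zero sum. Hence $\|\rho K-\rho\|\le2\|\pi K-\pi\|\le2\theta$.

Since $\rho/2\le\pi$, (F2) gives $\|(\rho/2)(P-I)\|\le2\theta$. By (F1),
$$\|\rho-\pi\|=2D(\rho/2)\le4\omega_P(\theta).$$
Finally, $\rho=\sigma$ on $S$ and $\rho-\pi=\pi$ off $S$. Therefore $\|\rho-\pi\|=\|\sigma_S-\pi\|$. ∎

By (F3), $\nu(\cdot\mid S)$ is within $4\omega_P(\theta)$ of $\pi$, however small $\nu(S)$ is. The set $S$ depends on the unknown $\pi$, and the next two sections show how to find it.

## 3. A partitioning procedure that preserves clusters

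In this section $w$ is a symmetric nonnegative matrix, and $\nu$ is a measure with $\sum_yw(x,y)\le\nu(x)$ for all $x$. Put $w(A,B)=\sum_{x\in A,y\in B}w(x,y)$.

Call a set $U$ on which $\nu>0$ an *expander* if, for every function $f$,
$$\frac1{\nu(U)}\sum_{x,y\in U}\nu(x)\nu(y)(f(x)-f(y))^2\le400\sum_{x,y\in U}w(x,y)(f(x)-f(y))^2. \tag{1}$$
Singletons are expanders. For larger $U$, consider the reversible chain on $U$ that moves from $x$ to $y\ne x$ with probability $w(x,y)/\nu(x)$ and otherwise stays put. Let $\lambda(U)$ be one minus its second largest eigenvalue. Then (1) says that $\lambda(U)\ge1/400$.

We use the algorithmic Cheeger inequality [SJ, KVV]. In polynomial time, a sweep of an approximate second eigenvector finds a nonempty proper subset $B\subset U$ with
$$w(B,U\setminus B)\le2\sqrt{\lambda(U)}\,\min\{\nu(B),\nu(U\setminus B)\}. \tag{2}$$

**Procedure Split$(U)$.**

1. If $U$ is a singleton, return it. Otherwise find $B$ satisfying (2).
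2. If $w(B,U\setminus B)\ge\frac1{10}\min\{\nu(B),\nu(U\setminus B)\}$, return $U$ as one piece.
3. Otherwise find $T\subseteq U$ minimizing $w(T,U\setminus T)+\frac1{10}\nu(T\triangle B)$. Recurse on $T$ and $U\setminus T$.

Step 3 is one minimum cut computation: join a source to each $x\in B$, and each $x\in U\setminus B$ to a sink, with capacity $\nu(x)/10$. The choice $T=B$ is strictly cheaper than $T=\emptyset$ or $T=U$, so the split is nontrivial. There are thus fewer than $n$ splits. By (2), every returned piece is an expander.

Let $T'$ be either side of a split, and let $A\subseteq T'$. Moving $A$ to the other side cannot decrease the objective, and changes the penalty by at most $\nu(A)/10$. Hence
$$w(A,U\setminus T')\le w(A,T'\setminus A)+\tfrac1{10}\nu(A). \tag{3}$$

Properties (1) and (3) are unchanged when $w$ and $\nu$ are multiplied by the same constant. In the analysis we rescale both and call the rescaled measure $\sigma$. Call $S$ an *$\eta$-cluster* if $1-\eta\le\sigma(S)\le1$, $w(S,S^c)\le\eta$, and
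$$\sigma(A)\,\sigma(S\setminus A)\le2w(A,S\setminus A)+\eta\qquad\text{for all }A\subseteq S. \tag{4}$$

**Lemma 7.** Let $S$ be an $\eta$-cluster and $r=\sigma(S\setminus U)$. If $8r+812\eta\le\frac1{10}$, then Split$(U)$ returns a piece $C$ with
$$\sigma(C\cap S)\ge0.9\qquad\text{and}\qquad\sigma(C\triangle S)\le8r+812\eta .$$

*Proof.* Follow the recursion $U=U_0\supset U_1\supset\dots\supset U_k=C$, always entering a side that contains at least half of $\sigma(S\cap U_i)$. Put
$$A_i=S\cap(U_i\setminus U_{i+1}),\qquad E_j=S\setminus U_j .$$
Then $E_j$ is the disjoint union of $E_0,A_0,\dots,A_{j-1}$. By (3),
$$w(A_i,U_{i+1})\le w(A_i,S^c)+\tfrac1{10}\sigma(A_i).$$
For $i<j$ we have $S\setminus E_j\subseteq U_{i+1}$. Summing over $i<j$, and using $w(E_0,\mathcal X)\le r$, gives
$$w(E_j,S\setminus E_j)\le r+\eta+\tfrac1{10}\sigma(E_j). \tag{5}$$
Each edge leaving $S$ is charged at most once, so the recursion depth does not enter.

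We prove by induction that $\sigma(E_j)\le8r+12\eta$. This bound implies $\sigma(S\setminus E_j)\ge0.9$. It holds for $j=0$. If it holds for $j-1$, then $\sigma(S\setminus E_j)\ge0.45$ by our choice of side. Now (4) and (5) give
$$0.45\,\sigma(E_j)\le2r+3\eta+0.2\,\sigma(E_j),$$
which is the bound for $j$.

Thus $\sigma(S\setminus C)\le8r+12\eta$ and $\sigma(C\cap S)\ge0.9$. Applying (1) on $C$ with $f=1_S$ yields
$$\min\{\sigma(C\cap S),\sigma(C\setminus S)\}\le\frac{2\sigma(C\cap S)\sigma(C\setminus S)}{\sigma(C)}\le800\eta .$$
Since $800\eta<0.9$, we conclude that $\sigma(C\setminus S)\le800\eta$. ∎

## 4. Proof of Theorem 1

### 4.1 The algorithm

Let $J$ be the matrix with all entries $1/n$, and set
$$K=(1-\tfrac\varepsilon2)\widetilde P+\tfrac\varepsilon2J .$$
Let $\nu>0$ be the stationary distribution of $K$. For $\tau>0$ define
$$G_\tau=(I+\tau(I-K))^{-1}=\frac1{1+\tau}\sum_{t\ge0}\Big(\frac\tau{1+\tau}\Big)^tK^t .$$
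This matrix is stochastic and preserves $\nu$. Put
$$w_\tau(x,y)=\tfrac12\big(\nu(x)G_\tau(x,y)+\nu(y)G_\tau(y,x)\big),\qquad\partial_\tau(A)=w_\tau(A,A^c).$$
The matrix $w_\tau$ is symmetric and has row sums $\nu$. Let $L=10^5$.

**Algorithm.**

1. Accept $\{z\}$ as a cell for every $z$ with $K(z,z)\ge1-4\varepsilon$.
2. For $\tau=1,2,4,\dots$, while the set $U$ of unassigned states is nonempty:
   * run Split$(U)$ with $(w_\tau,\nu)$;
   * accept as a cell every returned piece $C$ with $\partial_\tau(C)\le L\tau\varepsilon\,\nu(C)$.

Once $L\tau\varepsilon\ge1$, every piece is accepted. There are therefore $O(\log(1/\varepsilon))$ rounds. Each uses one matrix inversion and $O(n)$ eigenvector and minimum cut computations, so the running time is polynomial in the size of the rational input.

We need three properties of $G_\tau$. For every vector $v$, every set $A$, and all $\tau\le\tau'$,
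$$\|v(I-G_\tau)\|\le\tau\|v(I-K)\|,\qquad
\partial_\tau(A)=\tfrac12\|\nu_A(I-G_\tau)\|,\qquad
\partial_{\tau'}(A)\le\frac{\tau'}\tau\partial_\tau(A). \tag{6}$$
The first follows from $I-G_\tau=\tau(I-K)G_\tau$. For the second, $\nu_AG_\tau-\nu_A$ is nonpositive on $A$ and nonnegative off $A$. Half its norm is thus the stationary flow out of $A$, which equals the flow into $A$. The third follows from the second and the identity
$$I-G_{\tau'}=\frac{\tau'}\tau(I-G_\tau)\Big[\frac\tau{\tau'}I+\Big(1-\frac\tau{\tau'}\Big)G_{\tau'}\Big].$$
Here the bracket equals $G_\tau^{-1}G_{\tau'}$ and is stochastic.

By (6), a singleton from step 1 has $\partial_1(\{z\})\le4\varepsilon\nu(z)$. We count these singletons as accepted at scale $1$. Then every cell accepted at scale $\tau$ is an expander for $w_\tau$ and satisfies $\partial_\tau(C)\le L\tau\varepsilon\nu(C)$.

### 4.2 Setup

Fix a chain $(P,\pi)$ of which $\widetilde P$ is an $\varepsilon$-corruption, and write $\omega=\omega_P(\varepsilon)$. The matrix $K$ is a $2\varepsilon$-corruption of $(P,\pi)$.

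**The case $\omega<\varepsilon/2$.** For every set $A$ we have $\|\pi_A(P-I)\|\le2D(\pi_A)$, because $\pi(P-I)=0$. Since $2\omega/\varepsilon<1$, (F1) forces
$$2\pi(A)\pi(A^c)=D(\pi_A)\le\omega .$$
Averaging over a uniformly random $A$ gives $1-\sum_x\pi(x)^2\le2\omega$. The heaviest state $z$ therefore has $1-\pi(z)\le2\omega<\varepsilon\le\frac12$.

Stationarity gives $\pi(z)(1-P(z,z))\le1-\pi(z)\le\varepsilon$. The corruption bound gives $\pi(z)|P(z,z)-K(z,z)|\le\varepsilon$. Hence $K(z,z)\ge1-4\varepsilon$. So $\{z\}$ is a cell, and its error is at most $2\omega$.

**The main case.** From now on $\omega\ge\varepsilon/2$. Let $\tau_*$ be the least element of $\{1,2,4,\dots\}$ with $\tau_*\varepsilon\ge\omega$, and put $\delta=\tau_*\varepsilon$. Then $\omega\le\delta\le2\omega$. We take $C_0=2\cdot10^7$. We may assume $\delta\le10^{-7}$, since otherwise the theorem is trivial.

Apply Lemma 6 with $\theta=2\varepsilon$ to obtain $\sigma,\rho,S$ with
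$$\|\sigma_S-\pi\|\le8\delta,\qquad\|\rho K-\rho\|\le4\varepsilon,\qquad\rho(S^c)=2\pi(S^c)\le16\delta. \tag{7}$$
Also $1-8\delta\le\sigma(S)=\rho(S)\le1$. Rescale all $w_\tau$ and $\partial_\tau$ by the factor that turns $\nu$ into $\sigma$. Write $G,w,\partial$ for the objects at scale $\tau_*$.

### 4.3 The set $S$ is a cluster

**Lemma 8.** $S$ is a $45\delta$-cluster for $(w,\sigma)$.

*Proof.* By (6) and (7),
$$2\partial(S)\le\|\pi(I-G)\|+2\|\sigma_S-\pi\|\le2\delta+16\delta .$$
So $\partial(S)\le9\delta$.

Let $R=(I+\tau_*(I-P))^{-1}$. This matrix is stochastic, preserves $\pi$, and satisfies
$$I-R=\tau_*R(I-P),\qquad R-G=\tau_*R(P-K)G. \tag{8}$$
Fix $A\subseteq S$. Since $0\le\pi_AR\le\pi$, (F1) and (8) give
$$D(\pi_AR)\le\delta+\tau_*\|\pi_AR(I-P)\|=\delta+\|\pi_A(I-R)\| .$$
By the triangle inequality,
$$2\pi(A)\pi(A^c)=D(\pi_A)\le\delta+2\|\pi_A(I-R)\| .$$
By (F2) and (8), $\|\pi_A(R-G)\|\le2\delta$. By (6) and (7), $\|\pi_A(I-G)\|\le2\partial(A)+16\delta$. Therefore
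$$\pi(A)\pi(A^c)\le2\partial(A)+18.5\,\delta .$$
Finally, (7) gives $\sigma(A)\sigma(S\setminus A)\le\pi(A)\pi(A^c)+8\delta$, and we have $\partial(A)\le w(A,S\setminus A)+9\delta$. Together these prove (4) with $\eta=45\delta$. ∎

### 4.4 Accepted cells almost respect $S$

Let $\mathcal F$ be the family of cells accepted at scales $\tau\le\tau_*$. Put $m(C)=\min\{\sigma(C\cap S),\sigma(C\setminus S)\}$. We claim that
$$\sum_{C\in\mathcal F}m(C)\le3264\,\delta. \tag{9}$$

Testing (1) with $1_S$ would lose $O(\delta)$ at every scale. We use instead $h=\rho/\sigma$, which takes values in $[0,1]$ and equals $1$ on $S$. Its energy is smaller at smaller scales. Indeed, since $\sigma G_\tau=\sigma$,
$$\sum_{x,y}w_\tau(x,y)(h(x)-h(y))^2=2\sum_yh(y)\,(\rho-\rho G_\tau)(y)\le\|\rho-\rho G_\tau\|\le4\tau\varepsilon. \tag{10}$$

Let $C$ be accepted at scale $\tau$. Apply (1) to $h$, keeping on the left only the pairs with exactly one point in $S$. Using $(1-h)^2\ge1-2h$, we get
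$$400\sum_{x,y\in C}w_\tau(x,y)(h(x)-h(y))^2
\ge\frac{2\sigma(C\cap S)}{\sigma(C)}\big(\sigma(C\setminus S)-2\rho(C\setminus S)\big)
\ge m(C)-4\rho(C\setminus S).$$
The cells are disjoint, and the scales up to $\tau_*$ sum to less than $2\tau_*$. Summing over $\mathcal F$ and using (7) and (10) gives $\sum m(C)\le400\cdot8\delta+64\delta$. This proves (9).

### 4.5 One cell is close to $S$

Call $C\in\mathcal F$ *inner* if $\sigma(C\cap S)>\sigma(C\setminus S)$. By (9), the other cells of $\mathcal F$ together cover at most $3264\delta$ of the $\sigma$-mass of $S$.

By the acceptance rule and (6), every $C\in\mathcal F$ has $\partial(C)\le L\delta\sigma(C)$. Let $W$ be any union of inner cells, and let $A=W\cap S$. Then
$$w(A,S\setminus A)\le\partial(W)\le L\delta\sigma(W)\le2L\delta\sigma(A).$$
Lemma 8 now gives
$$\sigma(A)\big(\sigma(S\setminus A)-4L\delta\big)\le45\delta,\qquad\text{where }4L\delta\le0.04. \tag{11}$$

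**Claim.** Some inner cell $C$ has $\sigma(C\cap S)\ge\frac14$.

Suppose not, and add the inner cells to $W$ one at a time. Each addition increases $\sigma(A)$ by less than $\frac14$. By (11), $\sigma(A)$ never lies in $[\frac14,\frac12]$. Hence the union of all inner cells has $\sigma(A)<\frac14$, and (11) improves this to $\sigma(A)\le90\delta$.

All cells of $\mathcal F$ together therefore cover at most $3354\delta$ of $S$. In particular, the algorithm reaches round $\tau_*$ with $\sigma(S\setminus U)\le3354\delta$. By Lemmas 7 and 8, Split$(U)$ then returns a piece $C$ with
$$\sigma(C\cap S)\ge0.9,\qquad\sigma(C\triangle S)\le(8\cdot3354+812\cdot45)\delta\le64000\,\delta .$$
This piece satisfies
$$\partial(C)\le\partial(S)+\sigma(C\triangle S)\le64009\,\delta\le L\delta\sigma(C).$$
So it is accepted. It is inner and has $\sigma(C\cap S)\ge\frac14$, a contradiction. The claim follows.

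For the cell given by the claim, (11) yields $\sigma(S\setminus C)\le(4L+180)\delta$, and (9) yields $\sigma(C\setminus S)\le3264\delta$. By (F3) and (7),
$$d_{\rm TV}(\nu(\cdot\mid C),\pi)\le\|\sigma_C-\pi\|\le8\delta+\sigma(C\triangle S)\le5\cdot10^5\,\delta\le C_0\,\omega .$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

We use a two-point argument based on a modulus of continuity, in the tradition of [DL].

**Construction.** Let $\rho$ attain the maximum defining $\omega$, and put $v=\rho P-\rho$. The matrix with entries $\rho(x)P(x,y)$ has row sums $\rho$ and column sums $\rho+v$.

Remove mass $v_+(y)$ from each column $y$. Return the mass removed from each row to that same row, spread over the columns in proportion to $v_-$. The result is a nonnegative matrix $H$ whose row and column sums both equal $\rho$, and
$$\sum_{x,y}|H(x,y)-\rho(x)P(x,y)|\le2|v_+|\le\varepsilon .$$
Let $Z=1+|\rho|\in[1,2]$, and define
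$$\pi'=\frac{\pi+\rho}Z,\qquad\pi'(x)P'(x,y)=\frac{\pi(x)P(x,y)+H(x,y)}Z .$$
Rows with $\pi'(x)=0$ are left as in $P$. Then $\pi'P'=\pi'$, and $P$ is an $\varepsilon$-corruption of $(P',\pi')$. Moreover,
$$\pi/Z\le\pi'\le2\pi/Z,\qquad\|\pi'-\pi\|=\omega/Z .$$
This gives the first and last stated inequalities.

**The modulus.** Suppose $0\le\mu\le\pi'$ and $\|\mu P'-\mu\|\le\varepsilon$. Then $\|\mu P-\mu\|\le2\varepsilon$ and $\mu/2\le\pi$. Hence $\|\mu-|\mu|\pi\|\le2\omega$, and so $\|\mu-|\mu|\pi'\|\le3\omega$.

**The gap.** The gap $\gamma(P)$ is the best constant $\gamma$ in
$$\sum_{x,y}\pi(x)P(x,y)(f(x)-g(y))^2\ge\gamma\,(\operatorname{Var}_\pi f+\operatorname{Var}_\pi g)\qquad\text{for all }f,g. \tag{12}$$
To check this, center $f$ and $g$ and expand the square. Equality holds for a top pair of mean-zero singular vectors. On passing to $(P',\pi')$, the left side is at least $1/Z$ times its old value, and each variance is at most $2/Z$ times its old value. Thus $\gamma(P')\ge\gamma(P)/2$.

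**The consequences.** The input $\widetilde P=P$ is an $\varepsilon$-corruption of both chains. By the triangle inequality, the two expected errors of an estimator using one sample sum to at least
$$|\pi\wedge\pi'|\;d_{\rm TV}(\pi,\pi')\ge\omega/8 .$$
For the last assertion, no single distribution is at distance less than $\omega/8$ from both $\pi$ and $\pi'$. Two distributions at distance less than $\omega/8$ from $\pi$ and $\pi'$ respectively are within $3\omega/4$ of each other. Since $D(\rho)$ is at most the standard deviation of $\rho/\pi\in[0,1]$, we have $\omega\le\frac12$. The two distributions therefore cannot have disjoint supports. ∎

## 6. Spectral rates

### 6.1 Proof of Theorem 4

**Upper bounds.** Let $0\le\rho\le\pi$ and $\|\rho P-\rho\|\le\varepsilon$. Put $\rho_t=\rho e^{t(P-I)}$, so that $\|\rho_t-\rho\|\le t\varepsilon$. For the density $f_t=\rho_t/\pi$, inequality (12) with $f=g=f_t$ gives
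$$\frac d{dt}\operatorname{Var}_\pi f_t=-2\langle f_t,(I-P)f_t\rangle_\pi\le-2\gamma\operatorname{Var}_\pi f_t .$$
Hence $D(\rho)\le t\varepsilon+e^{-\gamma t}$. Take $t=\gamma^{-1}\ln(\gamma/\varepsilon)$.

For $t=t_{\rm mix}$, any two rows of $P^t$ are within total variation distance $\frac12$. So $P^t$ contracts zero-sum vectors by a factor $\frac12$. Applying this to $\rho-|\rho|\pi$ gives $D(\rho)\le t\varepsilon+D(\rho)/2$.

**Lower bound.** We use a version of the reversed winning-streak chain [LP]. Put $\theta=\varepsilon/(8\gamma)$ and $N=1+\lfloor\log_2(1/\theta)\rfloor$. Divide $2^N$ states into levels $0,\dots,N$. Level $k<N$ has $2^{N-k-1}$ states, and level $N$ has one. Let $u_k$ be uniform on level $k$.

Let $W$ be the matrix whose rows at level $k$ equal $\frac12u_0+\frac12u_{k^+}$, where $k^+=\min(k+1,N)$. It is doubly stochastic. Let $\pi$ be uniform, and let $k$ be the level of a uniform state. For mean-zero $g$, Jensen's inequality gives
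$$\operatorname{Var}_\pi(Wg)\le\tfrac14\,\mathbb E\,(u_{k^+}g)^2\le\tfrac14\,\mathbb E\,u_{k^+}(g^2)\le\tfrac12\,\mathbb E_\pi g^2 .$$
The last step uses $\frac12\mathbb E\,u_{k^+}\le\pi W=\pi$. Thus $W$ and $W^{\mathsf T}$ have gap at least $1-2^{-1/2}>\frac14$. It follows that
$$P=(1-8\gamma)I+8\gamma W^{\mathsf T}$$
has gap at least $2\gamma$.

Take $\rho=\frac\theta2\sum_{k=1}^{N-1}u_k$. The choice of $N$ ensures $\rho\le\pi$. For $1\le k\le N-1$ we have $u_kW^{\mathsf T}=u_{k-1}$, so
$$\|\rho P-\rho\|=4\gamma\theta\,\|u_0-u_{N-1}\|=\varepsilon .$$
The measure $\rho$ vanishes on level $0$, which has $\pi$-mass $\frac12$. Therefore
$$D(\rho)\ge|\rho|=\frac\varepsilon{16\gamma}\Big\lfloor\log_2\frac{8\gamma}\varepsilon\Big\rfloor\ge\frac\varepsilon{16\gamma}\ln\frac{e\gamma}\varepsilon .\qquad∎$$

### 6.2 Proof of Theorem 5

Put $\delta=\varepsilon/\gamma$. We may assume that $\delta$ is below a small absolute constant. For a measure $\mu$ and a matrix $M$, let $\mu\circ M$ have entries $\mu(x)M(x,y)$. In this proof, matrix norms are entrywise $\ell_1$ norms, and $\operatorname{asym}(F)=\|F-F^{\mathsf T}\|$.

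**Algorithm.** Let $G=(I+\gamma^{-1}(I-\widetilde P))^{-1}$. By linear programming, find a distribution $\mu$ with
$$d_{\rm TV}(\mu,\mu_0)\le\tfrac14,\qquad\operatorname{asym}(\mu\circ G)\le2\delta .$$
Run Split on the support of $\mu$, with measure $\mu$ and weights $w=(\mu\circ G)\wedge(\mu\circ G)^{\mathsf T}$. Output $\mu(\cdot\mid C)$ for the piece $C$ of largest $\mu_0$-mass.

**Feasibility.** Let $R=(I+\gamma^{-1}(I-P))^{-1}$ and $Q=\pi\circ R$. By reversibility, $Q$ is symmetric. The identity $R-G=\gamma^{-1}R(P-\widetilde P)G$ and the relation $\pi R=\pi$ give $\|\pi\circ G-Q\|\le\delta$. Hence $\pi$ is feasible for the linear program.

**The measure $\mu$ is correct on a set.** The eigenvalues of $R$ on mean-zero functions are at most $\frac12$. So for every set $A$,
$$\pi(A)\pi(A^c)\le2Q(A,A^c). \tag{13}$$
Since $d_{\rm TV}(\mu,\pi)\le\frac12$, there is $a\in(0,2]$ such that $\sigma=a\mu$ and $\rho=\sigma\wedge2\pi$ satisfy $|\rho|=1$. Let $S=\{\sigma\le2\pi\}$, and rescale $w$ by $a$.

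We have $\rho\circ G=(\sigma\circ G)\wedge(2\pi\circ G)$. Therefore
$$\operatorname{asym}(\rho\circ G)\le\operatorname{asym}(\sigma\circ G)+\operatorname{asym}(2\pi\circ G)\le8\delta .$$
Also $\|\rho\circ G-\rho\circ R\|\le2\delta$. With $f=\rho/\pi$, it follows that
$$\sum_{x,y}Q(x,y)|f(x)-f(y)|=\operatorname{asym}(\rho\circ R)\le12\delta .$$
Integrating (13) over the level sets of $f$ gives
$$\|\sigma_S-\pi\|=\|\rho-\pi\|\le\sum_{x,y}\pi(x)\pi(y)|f(x)-f(y)|\le24\delta .$$

**The set $S$ is a cluster.** Let $w^S$ be $w$ with the rows outside $S$ set to zero. We have $\|\sigma\circ G-w\|=\frac12\operatorname{asym}(\sigma\circ G)\le2\delta$. Hence
$$\|w^S-Q\|\le2\delta+24\delta+\delta=27\delta .$$
So $w(S,S^c)\le\pi(S^c)+27\delta\le51\delta$. For $A\subseteq S$, (13) gives
$$\sigma(A)\sigma(S\setminus A)\le2Q(A,A^c)+24\delta\le2w(A,A^c)+78\delta\le2w(A,S\setminus A)+180\delta .$$
Since also $1-24\delta\le\sigma(S)\le1$, the set $S$ is a $180\delta$-cluster.

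Lemma 7 with $r=0$ gives a piece $C$ with $\|\sigma_C-\pi\|=O(\delta)$. Then $\mu_0(C)\ge\frac34-O(\delta)>\frac12$, so this piece is chosen. Fact (F3) completes the proof. ∎

### 6.3 PageRank alone cannot attain these rates

**Proposition 9.** Let $0<\gamma\le1$ and $0<s=\varepsilon/(2\gamma)\le\frac1{16}$. There are a reversible chain with gap $\gamma$, an $\varepsilon$-corruption of it, and a restart distribution $\mu\le2\pi$, such that PageRank has error greater than $\sqrt s/20$ for every restart probability.

*Proof.* On states $a,b,z$, take
$$\pi=(\tfrac34-s,\tfrac14,s),\qquad\mu=(\tfrac12-s,\tfrac12,s).$$
Let $P$ resample from $\pi$ with probability $\gamma$ and otherwise stay put. Form $\widetilde P$ by making $z$ absorbing. This is an $\varepsilon$-corruption.

Restart probability $0$ gives the point mass at $z$, which has error $1-s$. For restart probability $d>0$, put $t=(1-d)\gamma/d$. The PageRank equation $p=d\mu+(1-d)p\widetilde P$ gives
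$$p_z-s=ts(1-p_z),\qquad(1+t)(p_b-\tfrac14)=\tfrac14(1-tp_z).$$
Suppose $E=d_{\rm TV}(p,\pi)\le\sqrt s/20$. The second equation implies
$$\frac1{1+t}\le4E+p_z\le5E+s\le\frac{\sqrt s}2 .$$
So $t\ge1/\sqrt s$. Since $p_z\le\frac12$, the first equation gives $E\ge\sqrt s/2$, a contradiction. ∎

## 7. Scope

We have not optimized the constants or the running time. The algorithms are polynomial in the number of states. We do not address the fourth question of [GM], which concerns restricted test functions on exponentially large spin systems.
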